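\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\dee{\partial}
\newcommand\id{\operatorname{id}}
\newcommand\no{\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Three-period orbits lie on countably many arcs]{Three-period orbits in Birkhoff billiards lie on countably many arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Merenkov and Zharnitsky that the three-period orbits of a planar $\mathcal C^3$ billiard form a set of Hausdorff dimension at most one. The proof uses only calculus, and it covers this set by countably many $\mathcal C^1$ arcs. The same computation yields a tangent line at almost every point.
\end{abstract}

\maketitle

\section{Introduction}
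\no
In this note we derive the sharp dimension bound for the set $P^3$ of three-period billiard orbits from the implicit function theorem. The problem goes back to Ivrii's work on spectral asymptotics~\cite{ivrii}, which led to the conjecture that almost no billiard orbit is periodic. Rychlik~\cite{rychlik} confirmed this for period three, and Glutsyuk and Kudryashov~\cite{glku} for period four. The bound $\dim_{\mathcal H}P^3\leq 1$ is due to Merenkov and Zharnitsky~\cite{MZ}. It is attained by the circle.

Our table is a bounded domain in $\R^2=\mathbb C$, which need not be convex. Its boundary is a closed $\mathcal C^3$ curve $\gamma(t)$, parametrized by arc length with the table on the left. We write $\dot\gamma(t)=e^{i\alpha(t)}$, so that the curvature $k=\dot\alpha$ is $\mathcal C^1$. A point $(t,\theta)$ of the annulus $U=S^1\times(0,\pi)$ represents the ray leaving $\gamma(t)$ in the direction $\alpha(t)+\theta$. If the next intersection of this ray with the boundary is transversal, then $T(t,\theta)$ is the reflected ray; otherwise $T$ is undefined. By transversality and time reversal, $T$ is a $\mathcal C^2$ diffeomorphism between open subsets of $U$. The set $P^3$ consists of the fixed points of $T^3$. Hausdorff measures $\mathcal H^s$ are taken in the coordinates $(t,\theta)$; the results are the same in any other smooth coordinates.

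Shorter proofs of Rychlik's theorem were found by Stojanov~\cite{stojanov}, Vorobets~\cite{vorobets}, and Wojtkowski~\cite{wojtk}. The last of these shows that a three-period orbit of length $L$ with $DT^3=\id$ satisfies
\begin{equation}\label{E:W}
k(t)L=2\sin^3\theta .
\end{equation}
Since $L$ is stationary at periodic orbits, a fact already exploited in~\cite{stojanov}, this relation cannot be differentiated in $\theta$ without a contradiction. The proof in~\cite{MZ} assumes that $\dim_{\mathcal H}P^3>1$ and justifies the differentiation by geometric measure theory. It extracts a subset of finite positive $\mathcal H^s$-measure, and then uses angular density estimates from~\cite{kF86}, twice, to find points approached from two independent directions. We know of no other proof of the dimension bound. (A description of the periodic sets of all periods by curves and points was announced in~\cite{gutkin}, with an outline of which we know no complete version.)

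Our observation is that there is no need to find such points. We introduce a function $f$ that measures the failure of an orbit to close up, and check that on $P^3$ the derivative $\dee_\theta f$ is a positive multiple of the difference $g$ of the two sides of~\eqref{E:W}, taken at the next vertex. Where $g\neq0$, the equation $f=0$ defines a curve. Where $g=0$, this equation itself defines a curve. We thus obtain a stronger form of~\cite[Theorem~1.1]{MZ}. By an \emph{arc} we mean a compact embedded $\mathcal C^1$ arc.

\begin{theorem}\label{T:main}
For a billiard with $\mathcal C^3$ boundary, the set $P^3$ is contained in a countable union of arcs. In particular, $\mathcal H^s(P^3)=0$ for every $s>1$, and so $\dim_{\mathcal H}P^3\leq1$.
\end{theorem}

The second result of~\cite{MZ} follows from the same two functions. The terms used in its statement are defined in Section~\ref{S:TL}.

\begin{theorem}\label{T:tan}
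For a billiard with $\mathcal C^3$ boundary, the set $P^3$ has at most countably many crossing points, and it has a tangent line at $\mathcal H^1$-almost all of its points.
\end{theorem}

The ingredients are not new. The computation of $\dee_\theta f$ is Wojtkowski's Jacobi field computation, reduced to a single field and carried out without assuming $DT^3=\id$. The extension of $L$ to non-periodic orbits is taken from~\cite{MZ}, as is the differentiation along sequences used for Theorem~\ref{T:tan}. Splitting a zero set according to the vanishing of a derivative is a standard device; see, e.g., \cite{mityagin}.

Section~\ref{S:Diff} contains the computation, which is all that Theorem~\ref{T:main} requires. Section~\ref{S:TL} concerns tangent lines and serves only Theorem~\ref{T:tan}. Both theorems are proved in Section~\ref{S:Proofs}.

\section{Derivatives along orbits}\label{S:Diff}
\no
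Consider a variable chord from $\gamma(u)$ to $\gamma(v)$, of length $\ell>0$ and direction $\phi$. Define the angles at its ends by $\phi=\alpha(u)+\beta=\alpha(v)-\delta$. Differentiate $\ell e^{i\phi}=\gamma(v)-\gamma(u)$ and multiply by $e^{-i\phi}$. The real and imaginary parts of the result are
\begin{equation}\label{E:chord}
d\ell=\cos\delta\,dv-\cos\beta\,du,\qquad
\ell\,d\phi=\sin\beta\,du+\sin\delta\,dv .
\end{equation}

Fix $p\in P^3$. For $(t,\theta)$ in a small open neighborhood $N$ of $p$ and $-1\leq j\leq2$, put $(t_j,\theta_j)=T^j(t,\theta)$ and $x_j=\gamma(t_j)$. We regard the $t_j$ as real-valued $\mathcal C^2$ functions on $N$, with $t_2(p)=t_{-1}(p)$. Let $\ell_j=|x_{j+1}-x_j|$, and let $L$ be the perimeter of the triangle $x_0x_1x_2$. The vertices of this triangle are distinct at $p$, so $L$ is $\mathcal C^2$ if $N$ is small. Define
\[
f=t_2-t_{-1},\qquad g=k(t_1)L-2\sin^3\theta_1,\qquad
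h=\frac{2\ell_0\ell_1}{L\sin\theta_1\sin\theta_2}.
\]
Then $f$ is $\mathcal C^2$, the functions $g$ and $h$ are $\mathcal C^1$, and $h>0$.

\begin{proposition}\label{P:key}
At every point of $P^3\cap N$ we have
\[
f=0,\qquad \dee_\theta f=hg,\qquad dg\neq0 .
\]
\end{proposition}
\no
\emph{Proof.}
At such a point $T^2=T^{-1}$. Hence $f=0$, $\theta_2=\theta_{-1}$, and the triangle $x_0x_1x_2$ has sides $\ell_0,\ell_1,\ell_{-1}$.

Let a prime denote $\dee_\theta$, and let $\phi_j$ be the direction of the chord from $x_j$ to $x_{j+1}$. Throughout $N$, the reflection law gives, modulo $2\pi$,
\[
\phi_{-1}=\alpha(t)-\theta,\qquad \phi_0=\alpha(t)+\theta,\qquad \phi_1=2\alpha(t_1)-\phi_0 .
\]
Thus $\phi_{-1}'=-1$, $\phi_0'=1$, and $\phi_1'=2k(t_1)t_1'-1$. Put $J_j=t_j'\sin\theta_j$. Then $J_0=0$, and $\ell_j\phi_j'=J_j+J_{j+1}$ by~\eqref{E:chord}. Taking $j=-1,0,1$ in turn, we get
\[
J_{-1}=-\ell_{-1},\qquad J_1=\ell_0,\qquad
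J_2=\frac{2k(t_1)\ell_0\ell_1}{\sin\theta_1}-\ell_1-\ell_0 .
\]
At a point of $P^3$, therefore,
\begin{equation}\label{E:fprime}
f'\sin\theta_2=J_2-J_{-1}=\frac{2k(t_1)\ell_0\ell_1}{\sin\theta_1}-(\ell_0+\ell_1-\ell_{-1}).
\end{equation}
The orbit turns by $2\theta_1$ at $x_1$, so $\ell_{-1}^2=\ell_0^2+\ell_1^2+2\ell_0\ell_1\cos2\theta_1$ by the law of cosines. Equivalently,
\[
(\ell_0+\ell_1-\ell_{-1})L=4\ell_0\ell_1\sin^2\theta_1 .
\]
Substituting this into~\eqref{E:fprime} gives $f'=hg$.

Finally, at a point of $P^3$ the sides of the triangle have the end angles $(\theta_0,\theta_1)$, $(\theta_1,\theta_2)$, $(\theta_2,\theta_0)$. Summing the first formula in~\eqref{E:chord} over the sides gives $dL=0$, which is Fermat's principle. Hence
\[
dg=\dot k(t_1)L\,dt_1-6\sin^2\theta_1\cos\theta_1\,d\theta_1 .
\]
The forms $dt_1$ and $d\theta_1$ are independent because $T$ is a diffeomorphism. Also $\theta_1\neq\pi/2$, since otherwise the orbit would retrace its last chord and $x_2$ would equal $x_0$. So $dg\neq0$.
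\qed

\section{Tangent lines}\label{S:TL}
\no
Let $E\subseteq\R^2$ be a Borel set, let $q\in E$, and let $B(q,r)$ be the closed disc of radius $r$ about $q$. As in~\cite{kF86,MZ}, a line $\Lambda$ through $q$ is a \emph{tangent line} of $E$ at $q$ if
\begin{equation}\label{E:tan}
\limsup_{r\to0+}\frac{\mathcal H^1(E\cap B(q,r))}{2r}>0,\qquad
\lim_{r\to0+}\frac{\mathcal H^1\big((E\cap B(q,r))\setminus C_\eta\big)}{r}=0
\end{equation}
for all $\eta>0$. Here $C_\eta$ is the closed double cone with vertex $q$, axis $\Lambda$, and half-angle $\eta$.

A unit vector $v$ is a \emph{limit direction} of $E$ at $q$ if $(q_n-q)/|q_n-q|\to v$ for some sequence $q_n\to q$ in $E\setminus\{q\}$. We call $q$ a \emph{crossing point} if $E$ has two linearly independent limit directions at $q$. If a $\mathcal C^1$ function vanishes on $E$, its differential at $q$ annihilates every limit direction. In particular, this differential is zero at a crossing point.

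\begin{lemma}\label{L:tan}
Suppose that a Borel set $E$ is covered by countably many arcs and has at most countably many crossing points. Then $E$ has a tangent line at $\mathcal H^1$-almost all of its points.
\end{lemma}
\no
\emph{Proof.}
If $q$ is not a crossing point, all limit directions at $q$ are parallel to one line $\Lambda$. By compactness of the unit circle, for each $\eta>0$ we then have $E\cap B(q,r)\subseteq C_\eta$ for small $r$. This gives the second condition in~\eqref{E:tan}.

Now let $\Gamma$ be one of the arcs. On $\Gamma$ the measure $\mathcal H^1$ is arc length, and for $q\in\Gamma$ the disc $B(q,r)$ contains all points of $\Gamma$ within arc length $r$ of $q$. By Lebesgue's density theorem on an interval, the upper limit in~\eqref{E:tan} is at least $1$ at almost every $q\in E\cap\Gamma$.
\qed

\section{Proofs of the theorems}\label{S:Proofs}
\no
Countably many neighborhoods $N$ as in Section~\ref{S:Diff} cover $P^3$. It is therefore enough to prove both theorems for $E=P^3\cap N$.

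\subsection{Proof of Theorem~\ref{T:main}}
By Proposition~\ref{P:key},
\[
E\subseteq\{f=0,\ \dee_\theta f\neq0\}\cup\{g=0,\ dg\neq0\}.
\]
By the implicit function theorem, each of the two sets on the right is a one-dimensional $\mathcal C^1$ submanifold of $N$, possibly empty, and hence a countable union of arcs. An arc of length $\lambda$ splits into $n$ pieces of diameter at most $\lambda/n$, and $n(\lambda/n)^s\to0$ for $s>1$. So each arc has zero $\mathcal H^s$-measure, and $\mathcal H^s(E)=0$.
\qed

\subsection{Proof of Theorem~\ref{T:tan}}
The set $E$ is closed in $N$. By Theorem~\ref{T:main} and Lemma~\ref{L:tan}, we only have to count its crossing points. Let $q$ be one, with independent limit directions $v$ and $w$.

The $\mathcal C^1$ functions $f$ and $\dee_\theta f-hg$ vanish on $E$, so their differentials vanish at $q$. From $df(q)=0$ we get $g(q)=0$, and then
\[
d(\dee_\theta f)(q)=h(q)\,dg(q)\neq0 .
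\]
Thus the Hessian $Q$ of $f$ at $q$ is not zero. On the other hand, for $q_n\to q$ in $E\setminus\{q\}$, Taylor's formula reads
\[
0=f(q_n)=\tfrac12Q(q_n-q,q_n-q)+o(|q_n-q|^2),
\]
whence $Q(v,v)=Q(w,w)=0$. It follows that $Q(v,w)\neq0$ and that $Q$ is non-degenerate. By the inverse function theorem applied to $\nabla f$, the point $q$ is an isolated critical point of $f$. There are at most countably many such points.
\qed

\end{document}
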